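# Electron- and neutrino-nucleus scattering at large momentum transfer: spectral function and intranuclear cascade from the many-body Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Neutrino oscillation analyses describe quasi-elastic scattering in two steps: a vertex computed from the nuclear spectral function, followed by a classical intranuclear cascade. No error bound for this scheme is available. We derive its asymptotically exact form for a finite nucleus whose nonrelativistic Hamiltonian has a hard core and central, spin-isospin, tensor and three-nucleon forces. As the momentum transfer $q$ grows, the joint distribution of the lepton energy loss, the momenta of all fast nucleons and the state of the residual system converges to an explicit positive formula. The error is bounded by an inverse power of $q$. The classical cascade becomes exact to all orders of rescattering. The spectral function, however, must be replaced by one that is summed coherently along each free segment of the struck nucleon's path. We obtain the resulting correction to the two-step scheme and bound it explicitly at finite energy resolution.

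## I. INTRODUCTION

Long-baseline experiments infer the neutrino energy from the lepton and the hadrons that leave a nucleus. A standard description of the quasi-elastic channel is that of Benhar, Farina, Nakamura, Sakuda and Seki [1]. They combined the impulse approximation (IA) with a realistic spectral function, and included final state interactions (FSI) through a folding function based on the correlated Glauber approximation [2]. Their calculation reproduces the quasi-elastic peak of oxygen to about 10%. Later work has refined both the FSI and the spectral function [3, 4].

Event generators extend this inclusive result to the hadrons by adding a classical cascade [5, 6]. In one version the initial positions are drawn from the correlated ground state [7]. The scheme replaces a sum of amplitudes by a sum of probabilities, and Ref. [8] notes that no kinematic region is well established in which this is strictly valid. The recent NuSTEC review [9] states that formal bounds on the approximation, and its correction terms, have not been established.

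Earlier derivations of cascade equations rely on truncations or formal classical expansions [10]. Factorization for quasi-free breakup has recently been obtained in kinematics where rescattering of the fast particle is power suppressed [11]. For the inclusive response, it has long been understood that a hard core leaves a correction to the IA at infinite momentum transfer [12].

In this paper we derive the exclusive cross section in a limit in which rescattering keeps a finite probability. The Hamiltonian is fixed and $q\to\infty$. We use a hard core, as in the early realistic potentials [13], because it keeps the nucleon-nucleon cross section finite at high energy. The eikonal, frozen-spectator and independent-collision approximations are not assumed. To our knowledge this is the first derivation of a cascade from the $A$-body Schrödinger equation with a proven error bound.

Section II states and proves the result. Section III compares it with the IA and the folding prescription. Section IV applies it to charged current scattering and event generators, and Section V gives our conclusions.

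## II. MANY-BODY THEORY OF THE EXCLUSIVE RESPONSE

### A. Lepton-nucleus cross section

We set $\hbar$, the nucleon mass and the core diameter equal to one. The Hamiltonian is

$$
H=\sum_i\frac{\mathbf p_i^2}{2}+V,\qquad V=\sum_{i<j}v_{ij}+\sum_{i<j<k}V_{ijk}. \tag{1}
$$

It acts on wave functions that vanish on the boundary of

$$
\mathcal D=\{x\in\mathbb R^{3A}:\ |\mathbf x_i-\mathbf x_j|>1\ \text{for all } i\neq j\}.
$$

The potentials are Hermitian spin-isospin matrices depending on relative positions. Each is bounded by a constant times $(1+d)^{-2}$, where $d$ is the largest distance between the nucleons involved.

The contraction of the leptonic and nuclear tensors is a sum of terms

$$
\sum_X|\langle X|J|\psi\rangle|^2\,\delta(\omega+E_0-E_X),\qquad 
J=\sum_i e_iO_i,\quad e_i=e^{iq\,\mathbf n\cdot\mathbf x_i}. \tag{2}
$$

Here $\mathbf q=q\mathbf n$, and $O$ is the spin-isospin matrix of the single-nucleon vertex at leading order in $p/q$, scaled so that $\|O\|\le1$. We write $\psi_i=O_i\psi$. The energy loss is measured by the scaling variable $y=(E_X-q^2/2)/q$.

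The target state $\psi$ is normalized and antisymmetric. We require only that $\psi\in H^1_0(\mathcal D)$ and $|x|\psi\in L^2$. A bound ground state times a Gaussian center-of-mass packet has these properties. By Galilean invariance, the packet convolves the distributions of $y$ and of the residual momentum with a Gaussian, which can be divided out.

Let $S$ be a nonempty set of nucleons and $\mathcal R$ its complement, the residual system. Let $T_S$ be the kinetic energy of $S$, and let $H_{\mathcal R}$ be the full Hamiltonian of $\mathcal R$. With $H_S=T_S+H_{\mathcal R}$, define

$$
\Omega_S=\text{s-}\!\lim_{t\to\infty}e^{iHt}\,1_{\mathcal D}\,e^{-iH_St}.
$$

This isometry [14] describes outgoing states in which the nucleons of $S$ are free. Its existence also follows from Eq. (17) below.

Let $\Pi_S$ project on $|\mathbf p_j|>\sqrt q$ for all $j\in S$ and on $H_{\mathcal R}\le q/4$. The amplitude for emitting exactly the fast nucleons $S$ is then $\Xi_S=\Pi_S\Omega_S^\dagger J\psi$. We study

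$$
\mathcal F_S=\langle\Xi_S|\,f(p_S/q)\,B\,e^{-isy}\,|\Xi_S\rangle,\qquad s\ge0, \tag{3}
$$

where $y=(H_S-q^2/2)/q$. The function $f$ is smooth and constant outside a compact set. The operator $B$ is bounded and acts on the residual system and on the spins and isospins of all nucleons. These quantities determine the distribution of events.

### B. The classical cascade

Place $A$ hard spheres at $x\in\mathcal D$. Give sphere $i$ the velocity $\mathbf n$ and leave the others at rest. We denote this initial velocity by $n_i\in\mathbb R^{3A}$. The trajectory $X(x,\tau)$ is a broken line with unit velocity $u$, and we call its straight pieces legs. The variable $\tau$ corresponds to $qt$.

We call $x$ *regular* if:

- i) each collision involves exactly one pair and is not grazing;
- ii) on every leg, each sphere that has already collided has a nonzero velocity, different from that of every other sphere.

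We use the theorem of Burago, Ferleger and Kononenko [15]: the number of binary collisions of $A$ equal hard spheres in free space is bounded by a constant depending only on $A$.

**Lemma.** *The regular points form an open semialgebraic set $G_i$ of full measure in $\mathcal D$. For variations of $x\in G_i$ at fixed $\tau$,*

$$
|\delta X|\ge|\delta x|,\qquad u\cdot\delta X=\mathbf n\cdot\delta\mathbf x_i . \tag{4}
$$

*Proof.* We use the convexity argument for dispersing billiards [16]. Consider a collision of the pair $(a,b)$ at the point $\xi$ and time $\tau_c$. The unit normal $\nu$ has components $\pm(\boldsymbol\xi_a-\boldsymbol\xi_b)/\sqrt2$ in slots $a$ and $b$. With $\Gamma=1-2\nu\nu^T$,

$$
u^+=\Gamma u^-,\qquad \delta X^+=\Gamma\,\delta X^-,\qquad \delta\xi=\delta X^\pm+u^\pm\delta\tau_c, \tag{5}
$$

$$
\delta u^+=\Gamma\delta u^--2(\delta\nu\cdot u^-)\nu-2(\nu\cdot u^-)\delta\nu .
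$$

Since $u\cdot\delta u=0$, the quantity $u\cdot\delta X$ is constant on legs. By Eq. (5) it is also conserved at collisions, which gives the second relation in Eq. (4).

The quantity $Q=\delta X\cdot\delta u$ vanishes initially. Using $\nu\cdot\delta\nu=\nu\cdot\delta\xi=0$, one finds

$$
\frac{dQ}{d\tau}=|\delta u|^2,\qquad 
Q^+-Q^-=2|\nu\cdot u|\,\delta\nu\cdot\delta\xi=\sqrt2\,|\nu\cdot u|\,|\delta\boldsymbol\xi_a-\delta\boldsymbol\xi_b|^2 . \tag{6}
$$

Hence $Q\ge0$. Now $d|\delta X|^2/d\tau=2Q$, and $|\delta X|$ is continuous at collisions. This proves the first relation in Eq. (4), for as long as condition i) holds.

Suppose the first $k$ collisions satisfy i), and extend the next leg to all later times. By the bound just proved, $(x,\tau)\mapsto X$ is a submersion. Configurations with two pairs in contact have codimension two, so the points $x$ that reach them form a null set. The preimage of a single contact surface is a manifold of dimension $3A$. Grazing contacts are the critical points of its projection on $x$, so Sard's theorem excludes them almost everywhere. Induction on $k$ establishes i) for almost all $x$.

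For a fixed sequence of pairs, the velocities are analytic in $x$. To establish ii), it therefore suffices to exclude that $\mathbf u_j$ or $\mathbf u_j-\mathbf u_l$ is locally constant on a leg before which $j$ has collided. Suppose it is. Let $\ell\in\mathbb R^{3A}$ have a vector $\mathbf e$ in slot $j$ and, in the second case, $-\mathbf e$ in slot $l$. By Eq. (4) we can choose $\delta x$ so that $\delta X=\ell$ at an interior time of that leg.

At that time $Q=\ell\cdot\delta u=0$, so all earlier increments in Eq. (6) vanish. Going backward, $\delta X$ remains equal to $\ell$ until the last collision involving a slot of $\ell$. There $\delta\boldsymbol\xi_a=\delta\boldsymbol\xi_b$, and Eq. (5) forces $\mathbf e$ to be parallel to the relative velocity. Since $\mathbf e$ is arbitrary, this is a contradiction.

Regularity is an open condition, because the final velocities separate every moving sphere from all others. It is described by finitely many polynomial conditions and quantifiers, so $G_i$ is semialgebraic by the Tarski–Seidenberg theorem [17]. ∎

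For $x\in G_i$, let $w(x)$ be the final velocities and $\tau_1(x)$ the first collision time, which may be infinite. Let $G_{iS}\subset G_i$ be the set on which exactly the spheres of $S$ end up moving. On $G_{iS}$, both $w$ and $\tau_1$ depend only on $x_S$.

### C. The generalized spectral function

Set $\psi_{iS}=1_{G_{iS}}\psi_i$, and write $\mathbf x_i=\mathbf b+z\mathbf n$ with $\mathbf b\perp\mathbf n$. Fix $\mathbf b$ and the positions of the other nucleons of $S$. Their cores cut the $z$ axis into free segments $I$. All starting points in one segment give the same cascade of the spheres in $S$.

We introduce the label $\beta=(i,\mathbf b,x_{S\setminus i},I)$, with $i\in S$, and denote the corresponding final velocities by $w_\beta$. The symbol $\int d\beta$ stands for the sums over $i$ and $I$ and the integrals over the coordinates. Define

$$
M_\beta(y)=\frac1{\sqrt{2\pi}}\int_I dz\;e^{-iyz}\,\psi_{iS}. \tag{7}
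$$

This is a vector in the space on which $B$ acts.

**Theorem.** *There is an $\alpha>0$, depending only on $A$, such that for $q\ge2$*

$$
\Big|\,\mathcal F_S-\int d\beta\,f(w_\beta)\int dy\,e^{-isy}\langle M_\beta(y)|B|M_\beta(y)\rangle\Big|\le C\|B\|\,q^{-\alpha}. \tag{8}
$$

*The constant $C$ depends only on $H$, $\psi$, $f$ and an upper bound on $s$. These final states exhaust the cross section:*

$$
\Big\|J\psi-\sum_S\Omega_S\Xi_S\Big\|\le Cq^{-\alpha}. \tag{9}
$$

By Plancherel's theorem, the limit in Eq. (8) equals

$$
\sum_{i\in S}\int dx_S\,f(w)\,\theta(\tau_1-s)\,
\langle\psi_{iS}(x_S+sn_i)|B|\psi_{iS}(x_S)\rangle . \tag{10}
$$

The next three subsections prove the theorem in this form. We take $\|B\|\le1$.

### D. Final state interactions at short times

Near a point of $G_{iS}$ there is a fixed sequence of $N$ collisions, at times $\tau_k(x)$. Let $X_k(x,\tau)$ be leg $k$ extended to all $\tau$, and let $u_k(x)$ be its velocity, for $0\le k\le N$.

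By the Lemma we can choose a vector $\bar w$ with $\bar w_{\mathcal R}=0$, a number $\kappa>0$, a time $\tau_*>s$ later than all collisions, closed intervals $\mathcal I_k\subset[0,\tau_*]$, and a small closed ball $U$ around the point. The choice can be made so that the following hold for all $x\in U$.

- (a) The interval $\mathcal I_k$ contains leg $k$, up to time $\tau_*$, and has the adjacent collision times in its interior. For $\tau\in\mathcal I_k$, the map $X_k(\cdot,\tau)$ is a diffeomorphism on $U$.
- (b) For $\tau\in\mathcal I_k$ before or after the leg, $X_k$ lies inside the core of the colliding pair and outside all other cores.
- (c) For $j\in S$ and $l\ne j$, both $|\bar{\mathbf w}_j|$ and $|\bar{\mathbf w}_j-\bar{\mathbf w}_l|$ exceed $8\kappa$. The vectors $u_N$ and $X_N(x,\tau_*)/\tau_*$ lie within $\kappa/2$ of $\bar w$, and $\kappa\tau_*\ge1$.
- (d) For $k\ge1$ and all $j$, $|u_k-n_j|\ge\kappa$. This is possible because at least two spheres move on such a leg.

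Let $K$ bound $\tau_*$, $1/\kappa$, the inverse radius of $U$, and the derivatives through fourth order of the maps $X_k$ and their inverses. Let $g$ be a smooth spin-isospin valued function supported in the concentric ball of half the radius. The symbol $\lesssim$ will hide factors polynomial in $K$ and in the $C^2$ norm of $g$.

As in geometrical optics [18], define for $\tau\in\mathcal I_k$

$$
\varphi_k=a_ke^{iq\Phi_k},\qquad 
a_k(X_k,\tau)=\frac{g(x)}{|\det\partial_xX_k|^{1/2}},\qquad 
\Phi_k(X_k,\tau)=\mathbf n\cdot\mathbf x_i+\frac\tau2, \tag{11}
$$

and set $\varphi_k=0$ elsewhere. Equation (4) gives $\nabla\Phi_k=u_k$ and $\partial_\tau\Phi_k=-1/2$. The amplitude obeys $\partial_\tau a_k+u_k\cdot\nabla a_k+\tfrac12(\nabla\cdot u_k)a_k=0$. Therefore

$$
\Big(i\partial_\tau-\frac Hq\Big)\varphi_k=\frac1q\Big(\tfrac12\nabla^2a_k-Va_k\Big)e^{iq\Phi_k}.
$$

At collision $k$, the phases of $\varphi_{k-1}$ and $\varphi_k$ agree. Their amplitudes also agree, because $|\det\Gamma|=1$. Hence $\sum_k(-1)^k\varphi_k$ satisfies the hard-core boundary condition exactly. By (a) and (b), it is smooth in $\tau$ on $\overline{\mathcal D}$ and equals $e_ig$ at $\tau=0$. Duhamel's formula gives

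$$
\Big\|e^{-iH\tau/q}e_ig-\sum_k(-1)^k\varphi_k(\tau)\Big\|\lesssim\frac1q,\qquad 0\le\tau\le\tau_* . \tag{12}
$$

At $\tau_*$ only $\phi=(-1)^N\varphi_N(\tau_*)$ remains. Its phase does not depend on $X_{\mathcal R}$, so $\|\nabla_{\mathcal R}\phi\|$ and $\|H_{\mathcal R}\phi\|$ are $\lesssim1$.

We need one further property of $\phi$. Let $F$ be smooth and constant outside a compact set, and let $0\le\lambda,\mu\le1$. Then

$$
\big\|[F(\lambda X+\mu p/q)-F(\lambda X+\mu u_N)]\phi\big\|\lesssim\frac1q . \tag{13}
$$

To see this, expand $F$ in plane waves. The operator $e^{i\zeta\cdot(\lambda X+\mu p/q)}$ translates $\phi$ by $\mu\zeta/q$ and multiplies it by $e^{i\lambda\zeta\cdot X+i\lambda\mu|\zeta|^2/2q}$. Taylor expansion of the amplitude and phase leaves an error $\lesssim(1+|\zeta|^2)/q$, which is integrable against $|\hat F(\zeta)|$.

### E. Final state interactions at long times

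We now show that the fast nucleons do not interact again. The argument is of the Cook type used for high-velocity scattering [19], with cutoffs to accommodate the cores.

Let $\phi_t=e^{-iH_St}\phi$ and $\tau=\tau_*+qt$. Let $V_S$ be the part of $V$ involving a nucleon of $S$. If $\chi$ is smooth and vanishes near all cores involving $S$, then

$$
\Big\|\frac d{dt}e^{iHt}\chi\phi_t\Big\|\le\|\dot\chi\phi_t\|+\|\nabla\chi\cdot\nabla\phi_t\|+\tfrac12\|(\nabla^2\chi)\phi_t\|+\|V_S\chi\phi_t\| . \tag{14}
$$

For any function $h(X_{\mathcal R})$ with Lipschitz constant one, the continuity equation gives

$$
\|h\phi_t\|\le\|h\phi\|+t\sup_{t'}\|\nabla_{\mathcal R}\phi_{t'}\| . \tag{15}
$$

The supremum is controlled by conservation of $H_{\mathcal R}$, since $V$ is bounded.

*Times $t\le q^4$.* Let $Z$ be the indicator of the region $|X/\tau-\bar w|\ge\kappa$. We claim that

$$
\|Z\phi_t\|\lesssim 1/q,\qquad \|Z\nabla\phi_t\|\lesssim1 . \tag{16}
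$$

In this region either $|X_{\mathcal R}|/\tau$ or $|X_S/\tau-\bar w_S|$ is at least $\kappa/\sqrt2$.

For the first case, apply Eq. (15) with $h=\max(|X_{\mathcal R}|-\kappa\tau_*/2,\,0)$. This function vanishes on the support of $\phi$ and exceeds $\kappa\tau/5$ in the region concerned, while $t\le\tau/q$.

For the second case, free evolution turns $X_S/\tau$ into $\vartheta X_S/\tau_*+(1-\vartheta)p_S/q$, with $\vartheta=\tau_*/\tau$. By (c) and convexity, the classical value of this operator lies within $\kappa/2$ of $\bar w_S$. Equation (13) then gives the bound.

The gradient bound follows because $\nabla_S\phi/q$ has the same form as $\phi$, and $\|\nabla_{\mathcal R}\phi_t\|\lesssim1$.

Choose $\chi$ to be a function of $X/\tau$, equal to one within $\kappa$ of $\bar w$ and zero beyond $2\kappa$. On its support, each nucleon of $S$ is at least $5\kappa\tau$ from every other nucleon. By Eq. (16), the right side of Eq. (14) is $\lesssim1/\tau$. Its integral up to $t=q^4$ is $\lesssim(\ln q)/q$.

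*Times $t\ge q^4$.* Now let $\chi$ be a product, over pairs involving $S$, of fixed functions that vanish at distances below $3/2$ and equal one above $2$. By Eq. (16), changing the cutoff costs $\lesssim1/q$.

For $j\in S$ and $v\in L^2(\mathbb R^3)$, the free propagator of nucleon $j$ and Minkowski's inequality give

$$
\|v(\mathbf X_j-\mathbf X_l)\phi_t\|\le(2\pi t)^{-3/2}\|v\|_2\int d^3X_j\,\|\phi(\mathbf X_j,\cdot)\| . \tag{17}
$$

The same argument applies to $\nabla\phi_t$, using energy conservation for $\nabla_{\mathcal R}$. The right side of Eq. (14) is thus $\lesssim q\,t^{-3/2}$, and its integral from $q^4$ is $\lesssim1/q$.

Together, the two ranges give $\|\Omega_S\phi-\phi\|\lesssim(\ln q)/q$. Define $g^{\rm out}=e^{iT_S\tau_*/q}\phi$. Equation (12), the relation $H\Omega_S=\Omega_SH_S$ and the bound on $H_{\mathcal R}\phi$ yield

$$
\|e_ig-\Omega_Sg^{\rm out}\|\lesssim\frac{\ln q}q . \tag{18}
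$$

Now let $h_S$ be the Hamiltonian of the nucleons of $S$ alone, with hard cores but no potential. By (b), the same function $\sum_k(-1)^k\varphi_k$ satisfies the boundary conditions of $h_S+H_{\mathcal R}$. All the estimates above therefore hold for that Hamiltonian too. Its wave operator $\Omega'_S$ is an isometry that acts only on $x_S$, and

$$
\|e_ig-\Omega'_Sg^{\rm out}\|\lesssim\frac{\ln q}q . \tag{19}
$$

Finally, Eq. (13) gives

$$
\|f(p_S/q)g^{\rm out}-(f(w)g)^{\rm out}\|\lesssim\frac1q . \tag{20}
$$

It also shows that $g^{\rm out}$ is within $\lesssim1/q$ of its projection on $|\mathbf p_j|\ge\kappa q$ for all $j\in S$. Since $\|H_{\mathcal R}g^{\rm out}\|\lesssim1$, we also have $\|(1-\Pi_S)g^{\rm out}\|\lesssim1/q$.

### F. Summation over cascades

*Removal of nearly singular configurations.* Let $G_i^\Lambda$ be the compact set of points of $G_i$ with $|x|\le\Lambda$ and distance at least $1/\Lambda$ from $\partial G_i$. Let $\psi_i^\Lambda$ be the mollification of $1_{G_i^\Lambda}\psi_i$ at scale $1/(2\Lambda)$. It is supported in $G_i^{2\Lambda}$, and its derivatives are bounded by powers of $\Lambda$.

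The boundary $\partial G_i$ lies in an algebraic hypersurface. The points of a ball of radius $\rho\ge1$ that lie within $1/\Lambda$ of such a surface have volume at most $C\rho^{3A-1}/\Lambda$ [20]. By the Hölder and Sobolev inequalities, the norm of $\psi_i$ on this set is at most a constant times the volume to the power $1/(3A)$. The region $|x|>\rho$ contributes $C/\rho$, and mollification contributes $C/\Lambda$. Taking $\rho=\Lambda^{1/(3A)}$, we obtain

$$
\|\psi_i-\psi_i^\Lambda\|\le C\Lambda^{-\eta},\qquad\eta=1/(9A^2). \tag{21}
$$

*Uniformity of the constants.* Conditions (a)–(d) and the bounds defining $K$ are semialgebraic. The infimum of the admissible $K$ is therefore a semialgebraic function of the point and of $s$. It is locally bounded, because a choice valid on $U$ is valid on every ball inside $U$.

Its supremum over $G_i^{2\Lambda}$ and $s\le\Lambda$ is thus a finite semialgebraic function of $\Lambda$. Such a function grows at most like a power [17]. A partition of unity then splits $\psi_i^\Lambda$ into polynomially many pieces $g$ of the kind considered above. From here on, $\simeq$ denotes equality up to $C\Lambda^{M}q^{-1/2}$, where $M$ depends only on $A$.

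*Separation of the channels.* Suppose $j\in S\setminus S'$ and $|\mathbf p_j|\ge\lambda$ on a state $\phi$. Then

$$
|\langle\Omega_S\phi|\Omega_{S'}\phi'\rangle|\le\lambda^{-1}\|\phi\|\sup_t\|\nabla_je^{-iH_{S'}t}\phi'\| . \tag{22}
$$

Indeed, for any $\lambda'<\lambda$, the freely evolving first state is asymptotically supported in $|\mathbf x_j|\ge\lambda't$. Equation (15), with $h=\min(|\mathbf x_j|,\lambda't)$, bounds the norm of the second state in that region as $t\to\infty$.

Let $\phi_S$ be the sum of $g^{\rm out}$ over the pieces supported in the sets $G_{iS}$. We apply Eq. (22) to $\phi_{S'}$ and a unit vector in the range of $\Pi_S$.

- If some $j$ lies in $S\setminus S'$, then $\lambda=\sqrt q$ and the gradient is $\lesssim1$.
- Otherwise some $j$ lies in $S'\setminus S$. With the roles exchanged, $\lambda=\kappa q$ and the gradient is $O(\sqrt q)$.

In both cases $\Pi_S\Omega_S^\dagger\Omega_{S'}\phi_{S'}\simeq0$. With $\psi_i$ replaced by $\psi_i^\Lambda$, Eq. (18) now gives

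$$
J\psi\simeq\sum_S\Omega_S\phi_S,\qquad\Xi_S\simeq\phi_S . \tag{23}
$$

*Interference.* On $\phi_S$ we may drop the term $H_{\mathcal R}/q$ from $y$. The isometry $\Omega'_S$ commutes with $B$ and satisfies $h_S\Omega'_S=\Omega'_ST_S$. Equations (19) and (20) therefore bring Eq. (3) back to the initial time:

$$
\mathcal F_S\simeq\sum_{i,j\in S}\big\langle e_j\,\bar f(w)\,\psi^\Lambda_{jS}\big|\,B\,e^{isq/2}e^{-ih_Ss/q}\,\big|e_i\psi^\Lambda_{iS}\big\rangle . \tag{24}
$$

Here $\psi^\Lambda_{iS}=1_{G_{iS}}\psi_i^\Lambda$, and $w$ in the bra refers to the cascade started by $j$.

We evaluate the propagator with Eq. (12), which holds equally for $h_S$. Since $B$ does not act on $X_S$, each term is an integral over $X_S$ with a smooth amplitude. The bra confines its support to the interior of the allowed region.

The phase of term $k$ has gradient $q(u_k-n_j)$. By (d), one integration by parts makes the term $\lesssim1/q$, unless $k=0$ and $j=i$. In that remaining term the phases cancel. By (b), its ket amplitude is $\psi^\Lambda_{iS}(x)\,\theta(\tau_1(x)-s)$, with $x=X-sn_i$. The points $x$ and $X$ lie on the same free segment and so have the same $w$. This is Eq. (10) with $\psi_i^\Lambda$ in place of $\psi_i$.

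Both Eq. (3) and Eq. (10) are quadratic forms in the $\psi_i$, bounded uniformly in $q$. By Eq. (21), the total error is at most

$$
C\big(\Lambda^Mq^{-1/2}+\Lambda^{-\eta}\big).
$$

The choice $\Lambda=q^{1/[2(M+\eta)]}$ proves Eq. (8) with $\alpha=\eta/[2(M+\eta)]$. Equation (9) follows in the same way from Eq. (23). ∎

## III. COMPARISON TO THE IMPULSE APPROXIMATION

For single-nucleon knockout, $S=\{i\}$ and the segment is the whole line. The function $\psi_{iS}$ equals $\Theta_i\psi_i$ almost everywhere, with

$$
\Theta_i=\prod_{j\ne i}\big[1-\theta(z_j-z_i)\,\theta(1-|\mathbf b_j-\mathbf b_i|)\big].
$$

The missing momentum and energy are therefore distributed according to the spectral function of Ref. [1], with $\psi$ replaced by $\Theta_i\psi$. This is the Glauber distortion for a black disk [21]. Without a core, the same proof gives $\Theta_i=1$ and recovers the IA.

The error in Eq. (8) is uniform in $B$. The density matrix of the residual system thus converges in trace norm, and its distribution converges at arbitrarily fine resolution. This holds for every $S$, so Eq. (7) also gives the excitation spectrum left after any number of collisions.

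If the residual system is not observed, we set $B=1$ and sum Eq. (10) over $S$:

$$
\sum_i\int dx\,f(w(x))\,\theta(\tau_1(x)-s)\,\psi_i^\dagger(x+sn_i)\,\psi_i(x). \tag{25}
$$

Equivalently, the joint distribution is $|M_\beta(y)|^2\,d\beta\,dy$. In this form $\beta$ contains the positions of all other nucleons, $I$ is a segment free of all cores, and $\psi_i$ replaces $\psi_{iS}$ in Eq. (7). We use this form from now on.

For $f=1$, Eq. (25) is the Fourier transform of the inclusive response. It has the form anticipated in Refs. [12], and we claim no novelty for this marginal. Omitting the step function gives the large-$q$ limit of the IA.

Because $\psi_i$ vanishes at the ends of each segment,

$$
\int dy\,y\,|M_\beta|^2=\int_Idz\,{\rm Im}\,\psi_i^\dagger\partial_z\psi_i,\qquad
\int dy\,y^2|M_\beta|^2=\int_Idz\,|\partial_z\psi_i|^2 . \tag{26}
$$

The limiting response thus has the same norm, mean and variance as the IA. Convolution with a nonnegative normalized function, other than a $\delta$ function, increases the variance. Hence, whenever the limit differs from the IA, no nonnegative folding function reproduces it. This constraint is familiar from neutron scattering [12], and it applies to any folding function that is sampled event by event.

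The two responses do differ. Take $A=2$, $O=1$, and a finite-range central force with an $s$-wave bound state. Its wave function $\psi_0$ is positive outside the core and proportional to $e^{-\gamma r}/r$ at large $r$. The step function in Eq. (25) then removes a strictly positive contribution for every $s>0$.

The same example shows that the energy loss is correlated with the cascade. We omit the common center-of-mass factor.

- For events with a collision, both points in Eq. (25) lie upstream of the core, within its cylinder. One of them has $r\ge s$, so the contribution is at most $Ce^{-\gamma s}/s$.
- For events without a collision, the region $1<b<\sqrt s$, $s/3<-z<2s/3$ alone contributes at least $C'e^{-\gamma s}$ at large $s$.

The two characteristic functions are not proportional. The two classes of events therefore have different lepton spectra.

## IV. CHARGED CURRENT SCATTERING AND EVENT GENERATORS

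For charged currents, $O$ is an isospin raising or lowering operator times a spin matrix. The theorem applies unchanged. The probe enters only through $\psi_i=O_i\psi$, so electrons and neutrinos share the same map $x\mapsto w(x)$.

At $s=0$, Eq. (25) reduces to

$$
\sum_i\int dx\,|\psi_i(x)|^2\,f(w(x)). \tag{27}
$$

Once the energy loss is integrated out, the fast nucleons are distributed as in a classical cascade started from configurations of the correlated ground state. This includes secondary collisions and recollisions. Interference between histories, exchange between struck nucleons and Pauli blocking are all contained in the error term. In the present limit, Eq. (27) justifies the sampling of positions proposed in Ref. [7].

At fixed energy loss, Eq. (8) still has the form of a squared vertex amplitude times a cascade probability, which is the form discussed in Ref. [9]. The intermediate states that add incoherently are the free segments $\beta$. Vertex positions within one segment add coherently.

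This suggests a generator with positive weights that is exact in the limit:

1. Draw $i$ and $x$ from $|\psi_i(x)|^2$.
2. Run the classical cascade from $x$.
3. Draw $y$ from $|M_\beta(y)|^2$, normalized on the segment containing $\mathbf x_i$.

The last step requires only a one-dimensional Fourier transform.

Compare this with the two-step scheme in which $y$ is drawn from the IA, independently of the configuration. Let $\mathcal N=\sum_i\|\psi_i\|^2$, and let $G_{\rm IA}(s)=\mathcal N^{-1}\sum_i\int dx\,\psi_i^\dagger(x+sn_i)\psi_i(x)$. The correction term that the two-step scheme omits is

$$
\sum_i\int dx\,f(w)\Big[\theta(\tau_1-s)\,\psi_i^\dagger(x+sn_i)\,\psi_i(x)-G_{\rm IA}(s)\,|\psi_i(x)|^2\Big]. \tag{28}
$$

A broad beam averages over the energy loss. To quantify the effect, we smooth $y$ with a Gaussian $r$ of standard deviation $\Delta$, and define

$$
\sigma^2=\frac1{\mathcal N}\sum_i\|\partial_{z_i}\psi_i\|^2,\qquad
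\mathcal J=\frac1{\mathcal N}\sum_i\int dx\,\big|{\rm Im}\,\psi_i^\dagger\partial_{z_i}\psi_i\big| .
$$

For any set of events defined by the smoothed $y$ and the final velocities, the probabilities in the limiting distribution and in the two-step scheme satisfy

$$
|P-P_{\text{two-step}}|\le\sqrt{\frac2\pi}\,\frac{\mathcal J}\Delta+\sqrt{\frac2{\pi e}}\,\frac{\sigma^2}{\Delta^2}. \tag{29}
$$

To prove this, write $r(y'-y)=r(y')-y\,r'(y')+\varepsilon$, where $\int|\varepsilon|\,dy'\le y^2\|r''\|_1/2$. Insert the expansion in both distributions at fixed $\beta$. The zeroth-order terms agree. By Eq. (26), the first-order terms differ by at most $2\mathcal J\|r'\|_1$ in $L^1$, and the two remainders total at most $\sigma^2\|r''\|_1$. A difference of probabilities is bounded by half the $L^1$ distance. Equation (29) then follows from $\|r'\|_1=\sqrt{2/\pi}/\Delta$ and $\|r''\|_1=2\sqrt{2/(\pi e)}/\Delta^2$.

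If $\psi$ is invariant under time reversal and $O^\dagger O$ is a combination of the identity and $\tau_z$, then $\mathcal J=0$. This covers the charge and spin responses of a spin-zero nucleus, but not the vector-axial interference. For a spherical target the bound is then $0.17\langle p^2\rangle/\Delta^2$, with $\langle p^2\rangle$ the mean squared momentum of the struck nucleon. For example, a root-mean-square momentum of 250 MeV and $\Delta=500$ MeV give about 4%. This figure compares two limiting distributions and does not include the finite-$q$ error of Eq. (8).

## V. CONCLUSIONS

We have derived the exclusive quasi-elastic cross section of a finite nucleus with hard-core interactions at large momentum transfer. Equation (8) extends the inclusive formula of Ref. [1] to the joint distribution of the lepton, all fast nucleons and the residual system. It treats FSI to all orders and carries a power-law error bound. In this limit it answers the question raised in Ref. [9]: the classical cascade is exact, the correction to the two-step scheme is Eq. (28), and its size is bounded by Eq. (29).

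The result is asymptotic. We have not evaluated $C$ or $\alpha$, and we make no claim of uniformity in $A$. At $q\sim1$ GeV, the relative momentum times the core diameter is only of order one, so the theorem does not certify a numerical accuracy at present beam energies. The kinematics is nonrelativistic, and the limiting cascade has the hard-sphere cross section rather than the measured one. Spin-orbit and unscreened Coulomb forces, two-body currents and pion production are not included.

Within these limits, the theorem provides a benchmark for event generators with no adjustable parameters. It also shows how to make the lepton spectrum consistent with the cascade: both are generated from the same ground-state configuration.
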